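\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\Zbar{\overline{\Z}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\def\cX{\mathcal{X}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\title{The Iwasawa $\mu$-invariants of Symmetric Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a newform of even weight $k$ and trivial character. The cyclotomic $p$-adic $L$-function of the symmetric square of $f$ has a trivial zero at every ordinary prime, so its constant term carries no information about its $\mu$-invariant. We prove that this $\mu$-invariant is bounded independently of the prime. If $f$ has rational coefficients, then $\mu \leq 2k-1$ at all but finitely many ordinary primes; for the symmetric square of an elliptic curve over $\Q$ this reads $\mu \leq 3$. The expected equality $\mu=0$ remains open.
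\end{abstract}

\maketitle

\section{Introduction}

The $\mu$-invariant first appeared in Iwasawa's work on class groups. If $F$ is a number field and $p^{e_n}$ is the $p$-part of the class number of the $n$-th layer of its cyclotomic $\Z_p$-extension, then $e_n=\mu p^n+\lambda n+\nu$ for large $n$, and Iwasawa predicted that the exponential term is always absent. For abelian fields his prediction is a statement about Kubota--Leopoldt $p$-adic $L$-functions, and it was proved in that form \cite{fw}.

\begin{thm*}[Ferrero--Washington]
Let $p$ be odd. The Iwasawa power series of a nontrivial even Dirichlet character of the first kind has a coefficient which is a $p$-adic unit.
\end{thm*}

The same question can be put to any $p$-adic $L$-function with bounded coefficients. For elliptic curves over $\Q$ it is the subject of a conjecture of Greenberg \cite[Conjecture 1.11]{greenberg}. Here we study it one degree higher, for the \emph{symmetric square} of a modular form.

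Let $f=\sum a_n e^{2\pi i nz}$ be a normalized newform of even weight $k\geq 2$, level $N$ and trivial character, and let $K$ be the field generated by its coefficients. A place $v$ of $K$ above a prime $p\nmid 6N$ is \emph{ordinary} if $a_p$ is a unit at $v$. For such a place there is a power series $\cL_v(T)$ with bounded coefficients in $K_v$ which interpolates the values $L(\Sym^2 f\otimes\chi,k-1)$, where $\chi$ runs over the characters of the cyclotomic $\Z_p$-extension of $\Q$. Let $\mu_v$ be the least $p$-adic valuation of a coefficient of $\cL_v(T)$. (Precise definitions are in Section~\ref{sec:prelim}.) This series is the analytic counterpart of the adjoint Selmer group, which controls the ordinary deformations of the Galois representation of $f$ along the cyclotomic tower \cite{hida-adjoint}. The natural analogue of the conjectures of Iwasawa and Greenberg is the following.

\begin{conj}\label{conj:mu}
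We have $\mu_v=0$ for all but finitely many ordinary places $v$.
\end{conj}

Often one can bound a $\mu$-invariant by looking at the constant term of the power series, which is a fixed $L$-value multiplied by an Euler factor at $p$. For $\cL_v(T)$ this never works. One eigenvalue of Frobenius on the symmetric square is exactly $p^{k-1}$, so the Euler factor vanishes and $\cL_v(0)=0$ at \emph{every} ordinary place. The next coefficient involves an $\cL$-invariant \cite{dasgupta}, which is not known in general to be nonzero. Thus, to our knowledge, it has been open even whether $\mu_v$ stays bounded as $v$ varies. We answer this question.

\begin{thm}\label{thm:main}
Let $f$ be a newform of even weight $k\geq2$ and trivial character, with coefficient field $K$. Then $\mu_v$ is bounded above independently of the ordinary place $v$. More precisely, for all but finitely many such places,
\begin{equation}\label{eq:main}
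\mu_v+2<(2k+2)\,\frac{[K:\Q]}{[K_v:\Q_p]}.
\end{equation}
\end{thm}

Since $\mu_v$ is an integer when $p$ is unramified in $K$, the case $K=\Q$ gives:

\begin{cor}
If $f$ has rational coefficients, then $\mu_p\leq 2k-1$ for all but finitely many ordinary primes $p$. In particular, for every elliptic curve over $\Q$, the symmetric square has $\mu_p\leq 3$ for all but finitely many primes of good ordinary reduction.
\end{cor}

These results fall short of Conjecture~\ref{conj:mu}, which we do not prove. They also concern only the analytic invariant; we make no claim about Selmer groups.

\subsection{Strategy}

We leave the trivial zero and evaluate $\cL_v(T)$ at the characters of order $p$. After the functional equation, the resulting $L$-values lie on the edge of the critical strip, so they are nonzero. Their algebraic parts have complex absolute value at most $p^{2k}$, up to logarithms. A Rankin integral against an Eisenstein series of weight $3/2$ shows that their denominators divide $Dp^2$, with $D$ independent of $p$. This already limits the power of $p$ that can divide them. To get the strict inequality in \eqref{eq:main}, we take traces down to $K$. The root numbers then add up to Heilbronn's exponential sum, in which there is cancellation.

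\subsection{Related Work}

The series $\cL_v(T)$ was constructed by Coates and Schmidt \cite{cs} for elliptic curves and by Schmidt \cite{schmidt} in general, with complements by Hida \cite{hida-gl3} and by D\k{a}browski and Delbourgo \cite{dd}. Delbourgo and Gilmore \cite{dg} have computed its derivative at the trivial zero for curves of small conductor and small primes.

The closest results concern the standard $L$-function of a form of weight two. Chakravarthy \cite{chakravarthy} proved that an elliptic curve over $\Q$ has $\mu\leq1$ at all large ordinary primes, by exhibiting a nonzero sum of modular symbols that is too small to be divisible by $p^2$. Geng and Zhai \cite{gz} improved this to $\mu=0$. Pa\c{s}ol and \c{T}urca\c{s} \cite{pt} treated arbitrary coefficient fields by taking norms, and bounded an average of the $\mu$-invariants over the places above $p$. He and Yan \cite{hy} proved vanishing at $p=2,3$ and reduced the other primes to a conjecture on cusps of noncongruence curves. All four papers work with weight two modular symbols, and none treats the symmetric square.

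Proposition~\ref{prop:sufficient} below uses the comparison of size with divisibility from \cite{chakravarthy}, the subtraction of two coefficients at one level from \cite{hy,gz}, and the passage to the norm from \cite{pt}. The Rankin integral of Section~\ref{sec:eis} is Shimura's \cite{shimura75}, and lowering its level with $U_p$ is a standard step in constructing $p$-adic $L$-functions. What we need from it is a bound for the denominators at all primes simultaneously, uniform in $p$.

\section{Preliminaries}\label{sec:prelim}

The form $f$ is fixed throughout, and implied constants may depend on it. The field $K$ is totally real. We write $e(z)=e^{2\pi i z}$, and $\Zbar\subset\overline{\Q}\subset\C$ for the ring of all algebraic integers. The Gauss sum of a primitive character $\xi$ modulo $m$ is $\tau(\xi)=\sum_{a \bmod m}\xi(a)e(a/m)$. For functions of weight $k$ on $\Gamma_0(L)$ we put
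\[
\langle g,h\rangle_L=\int_{\Gamma_0(L)\backslash\mathfrak H}g(z)\overline{h(z)}\,y^{k-2}\,dx\,dy,
\]
and we abbreviate $\langle f,f\rangle_N$ to $\langle f,f\rangle$.

\subsection*{Characters of order $p$}

For an odd prime $p$, let $\cX_p$ be the set of the $p-1$ Dirichlet characters of order $p$ and conductor $p^2$. They are even and form one Galois orbit. They are trivial on the subgroup $\Delta_p\subset(\Z/p^2\Z)^\times$ of order $p-1$, which consists of the classes of $u^p$ for $1\leq u\leq p-1$. Gauss sums to this modulus have a classical evaluation (see \cite{odoni}).

\begin{lem}\label{lem:gauss}
Let $\xi$ be a primitive character modulo $p^2$, and let $\eta\in\Delta_p$ be the unique element such that $\xi(1+px)=e(\eta x/p)$ for all $x$. Then
\[
\tau(\overline\xi)=p\,\overline\xi(\eta)\,e(\eta/p^2).
\]
The map $\xi\mapsto\eta$ restricts to a bijection $\cX_p\to\Delta_p$.
\end{lem}

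\begin{proof}
Write each unit modulo $p^2$ as $u(1+px)$ with $u\in\Delta_p$ and $x$ modulo $p$. Then
\[
\tau(\overline\xi)=\sum_{u\in\Delta_p}\overline\xi(u)e(u/p^2)\sum_{x\bmod p}e\big((u-\eta)x/p\big),
\]
and only $u=\eta$ contributes. The last statement holds because restriction identifies $\cX_p$ with the set of nontrivial characters of $(1+p\Z)/p^2\Z$.
\end{proof}

\subsection*{The complex side}

For a prime $\ell\nmid N$, let $\alpha_\ell,\beta_\ell$ be the roots of $X^2-a_\ell X+\ell^{k-1}$ and put
\[
P_\ell(X)=(1-\alpha_\ell^2X)(1-\ell^{k-1}X)(1-\beta_\ell^2X).
\]
For $\ell\mid N$, let $P_\ell(X)\in\Zbar[1/\ell][X]$ be the Euler polynomial of the primitive symmetric square, as in \cite{schmidt}. If $\chi$ is a primitive character of conductor $m$ prime to $2N$, set
\[
L(f,\chi,s)=\prod_\ell P_\ell(\chi(\ell)\ell^{-s})^{-1},\qquad
L^\flat(f,\chi,s)=\prod_{\ell\nmid 2N} P_\ell(\chi(\ell)\ell^{-s})^{-1}.
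\]
Thus $L(f,\chi,s)$ always denotes a symmetric square $L$-function. Let $C$ be the conductor of $\Sym^2f$; its prime factors divide $N$. For even $\chi$ the completed $L$-function is
\[
\Lambda(f,\chi,s)=(Cm^3)^{s/2}\gamma(s)L(f,\chi,s),\qquad
\gamma(s)=(2\pi)^{-s}\Gamma(s)\,\pi^{-s/2}\,\Gamma\Big(\frac{s-k+2}{2}\Big).
\]
We use three known facts. The first is due to Gelbart and Jacquet \cite{gj} (see also \cite{cs,schmidt}), the second follows from their work and that of Jacquet and Shalika \cite{js}, and the third is due to Sturm \cite{sturm80,sturm89}.

\begin{thm}\label{thm:complex}
Let $\chi$ be even and primitive of conductor $m$ prime to $2N$, with $\chi^2\neq1$.
\begin{enumerate}
\item The function $\Lambda(f,\chi,s)$ is entire of finite order, and there is a sign $w$ depending only on $f$ such that
\[
\Lambda(f,\chi,s)=w\,\chi(C)\Big(\frac{\tau(\chi)}{\sqrt m}\Big)^3\Lambda(f,\overline\chi,2k-1-s).
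\]
\item We have $L^\flat(f,\chi,k)\neq0$.
\item The number
\[
Z(f,\chi)=\frac{L^\flat(f,\chi,k)}{\pi^{k+1}\,\tau(\chi)^2\,\langle f,f\rangle}
\]
is algebraic, and $Z(f,\chi)^\sigma=Z(f^\sigma,\chi^\sigma)$ for all $\sigma\in\Gal(\overline\Q/\Q)$.
\end{enumerate}
\end{thm}

\subsection*{The $p$-adic side}

Let $v$ be an ordinary place above $p\nmid 6N$. Fix an embedding $\overline\Q\hookrightarrow\overline\Q_p$ inducing $v$, and let $\ord_p$ be the valuation with $\ord_p(p)=1$. Let $\alpha\in K_v$ be the unit root of $X^2-a_pX+p^{k-1}$.

\begin{thm}[\cite{cs,schmidt,hida-gl3,dd}]\label{thm:padic}
There is a unique $\cL_v(T)\in\cO_{K_v}[[T]][1/p]$ such that, for every character $\chi$ of $p$-power order and conductor $p^n>1$,
\begin{equation}\label{eq:interp}
\cL_v\big(\chi(1+p)-1\big)=\Big(\frac{p^{k-2}}{\alpha^2}\Big)^n\tau(\chi)\,
\frac{L(f,\overline\chi,k-1)}{\pi^{k-1}\langle f,f\rangle}.
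\end{equation}
\end{thm}

Writing $\cL_v(T)=\sum c_jT^j$, we define $\mu_v=\min_j\ord_p(c_j)$. By parts (1) and (2) of Theorem~\ref{thm:complex}, the series is nonzero, so $\mu_v$ is finite. Some authors rescale \eqref{eq:interp} by a nonzero algebraic constant independent of $p$. For an elliptic curve this happens when one uses N\'eron periods in place of $\langle f,f\rangle$. Such a change affects $\mu_v$ at only finitely many places.

\section{A sufficient condition for bounding $\mu$}

From now on $p$ is a prime with $p>k+1$ which does not divide $6N$ and is unramified in $K$. We call such primes \emph{admissible}. Let $\zeta=e(1/p)$. The extension $K(\zeta)/K$ has degree $p-1$ and is totally ramified at every place above $p$, and the ring of integers of $K(\zeta)$ is $\cO_K[\zeta]$.

\begin{dfn}
For $\chi\in\cX_p$ and $a\in(\Z/p^2\Z)^\times$, put
\[
B(f,\chi)=p^{2k-2}\,\tau(\overline\chi)^2\,\frac{L^\flat(f,\chi,k)}{\pi^{k+1}\langle f,f\rangle},
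\qquad
t_f(a)=\sum_{\chi\in\cX_p}\overline\chi(a)B(f,\chi).
\]
\end{dfn}

\begin{lem}\label{lem:B}
Let $p$ be admissible and let $\chi\in\cX_p$.
\begin{enumerate}
\item We have $B(f,\chi)\in K(\zeta)$ and $t_f(a)=\Tr_{K(\zeta)/K}\big(\overline\chi(a)B(f,\chi)\big)$. Moreover $t_f(a)^\sigma=t_{f^\sigma}(a)$ for every embedding $\sigma$ of $K$ in $\C$.
\item If $v\mid p$ is ordinary, then $\ord_pB(f,\chi)\geq\mu_v$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\tau(\chi)\tau(\overline\chi)=p^2$, we have $B(f,\chi)=p^{2k+2}Z(f,\chi)$. So (1) follows from Theorem~\ref{thm:complex}(3).

For (2), note that $\gamma(k)/\gamma(k-1)=(k-1)/(2\pi^2)$. The functional equation gives
\[
L(f,\overline\chi,k-1)=w\,\overline\chi(C)\,\tau(\overline\chi)^3\,\frac{(k-1)\sqrt C}{2\pi^2}\,L(f,\chi,k).
\]
Substituting this in \eqref{eq:interp} with $n=2$, we find
\[
\cL_v\big(\chi(1+p)-1\big)\prod_{\ell\mid 2N}P_\ell\big(\chi(\ell)\ell^{-k}\big)
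=\frac{w\,\overline\chi(C)(k-1)\sqrt C}{2\alpha^4}\,B(f,\chi).
\]
The fraction on the right is a $p$-adic unit. On the left, the product over $\ell$ is $p$-integral and the value of $\cL_v$ has valuation at least $\mu_v$.
\end{proof}

The following criterion is the goal of this section.

\begin{prop}\label{prop:sufficient}
Let $p$ be admissible and let $D$ be a positive integer. Assume that:
\begin{enumerate}
\item[(a)] $Dp^2B(f,\chi)\in\Zbar$ for $\chi\in\cX_p$;
\item[(b)] $|t_{f^\sigma}(a)|<p^{2k+1}/(2D)$ for all $a$ and all embeddings $\sigma$ of $K$ in $\C$;
\item[(c)] the function $t_f$ is not constant.
\end{enumerate}
Then \eqref{eq:main} holds at every ordinary place $v$ above $p$.
\end{prop}

\begin{proof}
Let $\mathfrak p\subset\cO_K$ be the prime ideal of $v$ and put $m=\mu_v+2\in\Z$. There is nothing to prove if $m\leq0$, so suppose $m>0$. Fix $\chi\in\cX_p$ and let $b=Dp^2B(f,\chi)$. By (a), $b$ lies in $\cO_K[\zeta]$. By Lemma~\ref{lem:B}(2), it has valuation at least $m$ at the unique place of $K(\zeta)$ above $v$. Hence $b\in\mathfrak p^m\cO_K[\zeta]$.

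By (c), we can choose $a,a'$ with $t_f(a)\neq t_f(a')$. Set
\[
x=Dp\,\big(t_f(a)-t_f(a')\big)=\frac1p\Tr_{K(\zeta)/K}\Big(\big(\overline\chi(a)-\overline\chi(a')\big)b\Big).
\]
The trace of a $p$-th root of unity is $-1$ or $p-1$, so the trace of $(\overline\chi(a)-\overline\chi(a'))\zeta^j$ is divisible by $p$ for every $j$. Therefore $x$ is a nonzero element of $\mathfrak p^m$. By (b), each conjugate of $x$ has absolute value less than $p^{2k+2}$. It follows that
\[
p^{m[K_v:\Q_p]}\leq|N_{K/\Q}(x)|<p^{(2k+2)[K:\Q]},
\]
which is \eqref{eq:main}.
\end{proof}

Only finitely many primes are not admissible, and each individual $\mu_v$ is finite. Theorem~\ref{thm:main} is therefore a consequence of the next statement, which occupies the remaining sections.

\begin{thm}\label{thm:actual}
There is a positive integer $D$, depending only on $f$, such that conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Proposition~\ref{prop:sufficient} hold for all sufficiently large primes $p$.
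\end{thm}

\section{Eisenstein Series of Weight $3/2$}\label{sec:eis}

In this section we bound the denominators.

\begin{prop}\label{prop:denominator}
There is a positive integer $D$, depending only on $f$, such that $Dp^2B(f,\chi)\in\Zbar$ for every admissible $p$ and every $\chi\in\cX_p$.
\end{prop}

Fix an admissible $p$ and a character $\chi\in\cX_p$. Put
\[
r=2Np^2,\qquad M_0=16N^2,\qquad M=4r^2=M_0p^4,\qquad \nu=k/2-1,
\]
and let $\psi$ be the character modulo $r$ induced by $\chi$. Note that $M$ is a square. The slash operators below are normalized to be unitary, and complex powers take their principal values.

\subsection{Recollections on forms of half-integral weight}

Our references are \cite{shimura73,shimura75}. For $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\Gamma_0(4)$, let
\[
j(\gamma,z)=\varepsilon_d^{-1}\Big(\frac cd\Big)(cz+d)^{1/2},
\]
where $\varepsilon_d$ is $1$ or $i$ according as $d\equiv1$ or $3$ modulo $4$. The theta series
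\[
\theta(z)=\sum_{n\in\Z}\psi(n)e(n^2z)
\]
satisfies $\theta(\gamma z)=\psi(d)j(\gamma,z)\theta(z)$ for $\gamma\in\Gamma_0(M)$. By Poisson summation,
\begin{equation}\label{eq:theta}
z^{-1/2}\,\theta\Big(\frac{-1}{Mz}\Big)=(-2i)^{1/2}\sum_{n\in\Z}\widehat\psi(n)e(n^2z),
\qquad
\widehat\psi(n)=\sum_{a\bmod r}\psi(a)e(an/r).
\end{equation}
By the Chinese remainder theorem, $\widehat\psi(n)$ is $\tau(\chi)$ times an algebraic integer. So Lemma~\ref{lem:gauss} gives
\begin{equation}\label{eq:psihat}
\widehat\psi(n)\in p\Zbar.
\end{equation}

Next consider the Eisenstein series
\[
E(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(M)}\psi(d)\,j(\gamma,z)^{-3}\,(\operatorname{Im}\gamma z)^s,
\]
where $\Gamma_\infty$ is the stabilizer of $\infty$. Because $\psi^2$ is not principal, the product $L(2+4s,\psi^2)E(z,s)$ continues to an entire function of $s$, with moderate growth at the cusps locally uniformly in $s$ \cite{shimura75}. We set
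\[
\cE(z)=\pi^{-2}L(2,\psi^2)E(z,0).
\]

We need the expansion of $\cE$ at the cusp $0$. Represent the cosets by bottom rows $(-Mb,d)$ with $d>0$. Since $M$ is a square and $\varepsilon_d^3\big(\frac{-1}d\big)=\varepsilon_d$, we get
\[
z^{-3/2}E\Big(\frac{-1}{Mz},s\Big)
=\Big(\frac yM\Big)^s\sum_{d\geq1}\psi(d)\varepsilon_d\sum_{b\in\Z}\Big(\frac bd\Big)\frac{(dz+b)^{-3/2}}{|dz+b|^{2s}}
=\Big(\frac yM\Big)^s\sum_{n\in\Z}b_n(s)\,\xi_n(y,s)\,e(nx).
\]
Here $\xi_n(y,s)$ is the $n$-th Fourier coefficient of $\sum_{t\in\Z}(z+t)^{-3/2}|z+t|^{-2s}$, and
\[
b_n(s)=\sum_{d\geq1}\frac{\psi(d)\varepsilon_d}{d^{3/2+2s}}\sum_{b\bmod d}\Big(\frac bd\Big)e\Big(\frac{nb}d\Big).
\]
These Dirichlet series are evaluated in \cite[Proposition 1]{shimura75}. For $n\neq0$, let $\omega_n$ be the primitive character attached to the product of $\chi$ with the Kronecker character of $\Q(\sqrt{-n})$. Then
\begin{align*}
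L(2+4s,\psi^2)\,b_0(s)&=L(1+4s,\psi^2),\\
L(2+4s,\psi^2)\,b_n(s)&=L_M(1+2s,\omega_n)\,\beta_n(s)\qquad(n\neq0),
\end{align*}
where $L_M$ omits the Euler factors at the primes dividing $M$ and
\[
\beta_n(s)=\sum_{\substack{a,b\geq1,\ (ab,M)=1\\ (ab)^2\mid n}}
\frac{\mu_{\rm M}(a)\,\omega_n(a)\,\psi(b)^2}{a^{1+2s}\,b^{1+4s}},
\]
with $\mu_{\rm M}$ the M\"obius function. None of the characters $\psi^2,\omega_n$ is principal, so all of these expressions are holomorphic at $s=0$. On the other hand, $\xi_n(y,0)=0$ for $n\leq0$, and
\[
\xi_n(y,0)=(-2\pi i)^{3/2}\,\Gamma(3/2)^{-1}\,n^{1/2}e^{-2\pi ny}\qquad(n>0).
\]
Hence $\cE$ is a holomorphic modular form of weight $3/2$, level $M$ and character $\overline\psi$, and
\begin{equation}\label{eq:eis}
z^{-3/2}\,\cE\Big(\frac{-1}{Mz}\Big)=2^{5/2}(-i)^{3/2}\sum_{n\geq1}c(n)e(nz),
\qquad
c(n)=\frac{\sqrt n\,\beta_n(0)\,L_M(1,\omega_n)}{\pi}.
\end{equation}

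\begin{lem}\label{lem:cn}
For every $n\geq1$ we have $4Np^2c(n)\in\Zbar$.
\end{lem}

\begin{proof}
Write $n=tu^2$ with $t$ squarefree, and put $\omega=\omega_n$. This character is odd. Its conductor is $p^2m$, where $m$ is the prime-to-$p$ part of the absolute discriminant of $\Q(\sqrt{-n})$; in particular $m$ divides $4t$. The component of $\omega$ modulo $m$ is real, so by Lemma~\ref{lem:gauss} the Gauss sum $\tau(\omega)$ is $p\sqrt m$ times a root of unity. We have the classical formula \cite[Theorem 4.9]{washington}
\[
L(1,\omega)=\frac{\pi i\,\tau(\omega)}{p^2m}B_{1,\overline\omega},
\qquad
B_{1,\overline\omega}=\sum_{a\bmod p^2m}\overline\omega(a)\Big\{\frac a{p^2m}\Big\}.
\]
Thus, up to a root of unity,
\[
4Np^2c(n)=\sqrt{4t/m}\cdot u\beta_n(0)\cdot\Big(2N\prod_{\ell\mid2N}\Big(1-\frac{\omega(\ell)}\ell\Big)\Big)\cdot pB_{1,\overline\omega}.
\]
The first three factors lie in $\Zbar$; for the second, note that $(ab)^2\mid n$ implies $ab\mid u$.

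For the last factor, choose an integer $g$ with $g\equiv1 \bmod m$ and $g\equiv1+p\bmod p^2$. Since $g\{x\}-\{gx\}$ is always an integer, we have $(g-\omega(g))B_{1,\overline\omega}\in\Zbar$. Now $\omega(g)$ is a primitive $p$-th root of unity, so $g-\omega(g)$ divides $1+g+\dots+g^{p-1}$. This integer is congruent to $p$ modulo $p^2m$. As $p^2mB_{1,\overline\omega}\in\Zbar$, we conclude that $pB_{1,\overline\omega}\in\Zbar$.
\end{proof}

\subsection{The Rankin integral}

Let $\partial=(2\pi i)^{-1}\partial/\partial z$. For functions $g_1,g_2$ of weights $1/2$ and $3/2$, the Rankin--Cohen bracket is
\[
[g_1,g_2]=\sum_{j=0}^\nu(-1)^j\binom{\nu-\frac12}{\nu-j}\binom{\nu+\frac12}{j}\,\partial^jg_1\cdot\partial^{\nu-j}g_2.
\]
(If $k=2$, this is the product $g_1g_2$.) The binomial coefficients lie in $\Z[1/2]$. The bracket is unchanged when $\partial$ is replaced by the raising operator $\delta$, which acts in weight $\kappa$ as $\partial-\kappa/(4\pi y)$; consequently it commutes with the slash operators \cite[Section 5.2]{zagier}. Therefore
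\[
H=[\theta,\cE]\in M_k(\Gamma_0(M)).
\]

\begin{lem}\label{lem:rankin}
There is a nonzero rational number $\rho$, depending only on $k$, such that
\[
\langle H,f\rangle_M=\rho\,\pi^{-k-1}L^\flat(f,\chi,k).
\]
\end{lem}

\begin{proof}
Put $I_j=\langle\delta^j\theta\cdot\delta^{\nu-j}\cE,f\rangle_M$. For $0\leq j<\nu$, Stokes' theorem shows that $f$ is orthogonal to $\delta(\delta^j\theta\cdot\delta^{\nu-j-1}\cE)$. So $I_j=-I_{j+1}$, and Vandermonde's identity gives
\begin{equation}\label{eq:vandermonde}
\langle H,f\rangle_M=(-1)^\nu\binom{2\nu}{\nu}I_\nu.
\end{equation}
In weight $1/2$, and for $m>0$, we have $\delta^\nu e(mz)=m^\nu Q(4\pi my)e(mz)$, where
\[
Q(t)e^{-t}=(-1)^\nu\, t^{1/2-\nu}\frac{d^\nu}{dt^\nu}\big(t^{\nu-1/2}e^{-t}\big).
\]
For $\operatorname{Re}s$ large, integrating by parts $\nu$ times yields
\[
J(s):=\int_0^\infty Q(t)e^{-t}t^{s+k-2}\,dt=\frac{\Gamma(s+\nu+\frac32)}{\Gamma(s+\frac32)}\,\Gamma(s+\nu+1).
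\]
The coefficients of $f$ are real, so unfolding the Eisenstein series gives
\begin{align*}
\langle\delta^\nu\theta\cdot E(\cdot,s),f\rangle_M
&=\int_0^\infty\!\!\int_0^1\delta^\nu\theta(z)\,\overline{f(z)}\,y^{s+k-2}\,dx\,dy\\
&=2(4\pi)^{1-k-s}J(s)\sum_{n\geq1}\frac{\psi(n)a_{n^2}}{n^{k+2s}}
=2(4\pi)^{1-k-s}J(s)\,\frac{L^\flat(f,\chi,k+2s)}{L(2+4s,\psi^2)}.
\end{align*}
Multiply by $\pi^{-2}L(2+4s,\psi^2)$ and continue to $s=0$. We obtain
\[
I_\nu=2\cdot4^{1-k}J(0)\,\pi^{-k-1}L^\flat(f,\chi,k).
\]
Since $J(0)\in\Q^\times$, the lemma follows from \eqref{eq:vandermonde}.
\end{proof}

Let $G=H|W_M$, where $W_M$ is the Fricke involution. By \eqref{eq:theta} and \eqref{eq:eis},
\[
G=-\frac{8}{M_0p^4}\Big[\sum_{n\in\Z}\widehat\psi(n)e(n^2z),\ \sum_{n\geq1}c(n)e(nz)\Big].
\]
For a subring $R$ of $\C$, let $M_k(L,R)$ be the module of forms of weight $k$ on $\Gamma_0(L)$ whose Fourier coefficients at $\infty$ lie in $R$. Recall that $M_k(L,R)=M_k(L,\Z)\otimes R$. By \eqref{eq:psihat} and Lemma~\ref{lem:cn}, there is a positive integer $D_1$, depending only on $N$ and $k$, such that
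\begin{equation}\label{eq:G}
D_1p^5G\in M_k(M,\Zbar).
\end{equation}

\subsection{Removing $p$ from the level}

Projecting onto $f$ at level $M$ could introduce denominators which grow with $p$. To avoid them, we first take a trace to the fixed level $M_0$. This involves the Atkin--Lehner involution $W_p$ of level $M_0p$. The next lemma is a variant of the estimates of Deligne and Rapoport \cite[Chapter VII, Section 3]{dr}.

\begin{lem}\label{lem:AL}
The operator $p^{k/2}W_p$ preserves $M_k(M_0p,\Z)$, and hence also $M_k(M_0p,\Zbar)$.
\end{lem}

\begin{proof}
The operator $W_p$ preserves $M_k(M_0p,\Z[1/p])$ by \cite[Theorem A.1]{conrad}. So only the denominators at $p$ are in question.

Let $X$ be the Deligne--Rapoport model \cite{dr} of the modular curve of level $\Gamma_1(M_0)\cap\Gamma_0(p)$ over the Witt vectors of $\overline\F_p$. It is regular. Its special fibre consists of two smooth curves $C_\infty$ and $C_0$ which cross transversally at the $S$ supersingular points. Thus $C_\infty\cdot C_0=S$ and $C_0\cdot C_0=-S$. The Hodge bundle $\underline\omega$ has degree $S/(p-1)$ on $X_1(M_0)$ in characteristic $p$, because the Hasse invariant has simple zeros. The forgetful map from $C_0$ to this curve has degree $p$. Hence $\underline\omega$ has degree $pS/(p-1)$ on $C_0$.

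A nonzero $g\in M_k(M_0p,\Z)$ defines a rational section of $\underline\omega^{k}$ on $X$. Its divisor is $aC_\infty+bC_0$ plus an effective horizontal divisor, and $a\geq0$ because the expansion of $g$ at $\infty$ is integral. Intersecting with $C_0$ gives
\[
\frac{kpS}{p-1}\geq(a-b)S.
\]
Since $p-1>k$ and $b$ is an integer, $b\geq-k$.

Finally, write $W_p=\gamma\left(\begin{smallmatrix}p&0\\0&1\end{smallmatrix}\right)$ with $\gamma\in\Gamma_0(M_0)$. The cusp $\gamma\infty$ reduces to $C_0$, so the Fourier coefficients of $g|\gamma$ have valuation at least $b$. Therefore $p^{k/2}(g|W_p)(z)=p^k(g|\gamma)(pz)$ is $p$-integral.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:denominator}]
Let $U$ and $V$ be the usual operators
\[
U\Big(\sum u_ne(nz)\Big)=\sum u_{pn}e(nz),\qquad (Vg)(z)=g(pz).
\]
For $g\in M_k(\Gamma_0(Lp))$ and $\phi\in S_k(\Gamma_0(L))$, summing over cosets gives
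\begin{equation}\label{eq:adjoint}
\langle g,V\phi\rangle_{Lp}=
\begin{cases}
p^{1-k}\,\langle Ug,\phi\rangle_L&\text{if }p\mid L,\\[2pt]
p^{1-k}\,\langle Ug+p^{k/2-1}g|W_p,\ \phi\rangle_L&\text{if }p\nmid L.
\end{cases}
\end{equation}
In both cases the first argument on the right has level $L$; see \cite[Lemma 7]{al}.

Put $f_0=f|W_{M_0}\in S_k(\Gamma_0(M_0))$. This form does not depend on $p$, and $f|W_M=p^{2k}V^4f_0$. Four applications of \eqref{eq:adjoint} give
\begin{equation}\label{eq:trace}
\langle H,f\rangle_M=\langle G,f|W_M\rangle_M=p^{4-2k}\langle h,f_0\rangle_{M_0},
\qquad
h=U^4G+p^{k/2-1}(U^3G)|W_p.
\end{equation}
By \eqref{eq:G} and Lemma~\ref{lem:AL}, we have $D_1p^6h\in M_k(M_0,\Zbar)$.

The linear functional
\[
\Phi(g)=\frac{\langle g,f_0\rangle_{M_0}}{\langle f,f\rangle}=\frac{\langle g|W_{M_0},f\rangle_{M_0}}{\langle f,f\rangle}
\]
takes algebraic values on $M_k(M_0,\Z)$, by \cite[Lemma 4]{shimura76}. That module is finitely generated and independent of $p$. So there is a positive integer $D_2$, depending only on $f$, such that $D_2\Phi$ maps $M_k(M_0,\Zbar)$ into $\Zbar$. Lemma~\ref{lem:rankin} and \eqref{eq:trace} now give
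\[
p^2B(f,\chi)=\rho^{-1}\cdot\frac{\tau(\overline\chi)^2}{p^2}\cdot\Phi(p^6h).
\]
The middle factor is a root of unity by Lemma~\ref{lem:gauss}. We may therefore take $D$ to be $D_1D_2$ times the absolute value of the numerator of $\rho$.
\end{proof}

\section{Heilbronn Sums}

We turn to the complex size of $t_f(a)$. Estimating its $p-1$ terms separately would give $p^{2k+1}$ times a power of $\log p$, which just misses condition (b). The next result saves a power of $p$.

\begin{prop}\label{prop:size}
Uniformly for admissible $p$ and $a\in(\Z/p^2\Z)^\times$, we have
\[
t_f(a)\ll p^{2k+11/12}(\log p)^3.
\]
\end{prop}

The saving comes from a theorem of Heath-Brown \cite{hb}.

\begin{thm}[Heath-Brown]\label{thm:hb}
If $p$ is prime and $p\nmid b$, then
\[
\sum_{u=1}^{p-1}e\Big(\frac{bu^p}{p^2}\Big)\ll p^{11/12},
\]
with an absolute implied constant.
\end{thm}

We combine it with two lemmas.

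\begin{lem}\label{lem:rootnumbers}
For every unit $n$ modulo $p^2$,
\[
\sum_{\chi\in\cX_p}\tau(\overline\chi)^2\chi(n)\ll p^{2+11/12}.
\]
\end{lem}

\begin{proof}
Write $n=u(1+px)$ with $u\in\Delta_p$. If $\chi$ corresponds to $\eta\in\Delta_p$ as in Lemma~\ref{lem:gauss}, then $\chi(n)=e(\eta x/p)$ and $\tau(\overline\chi)=p\,e(\eta/p^2)$. The sum is thus equal to
\[
p^2\sum_{\eta\in\Delta_p}e\Big(\frac{(2+px)\eta}{p^2}\Big).
\]
Since $p\nmid 2+px$, Theorem~\ref{thm:hb} applies.
\end{proof}

Define $A(n)$ by
\[
\prod_{\ell\nmid2N}P_\ell(\ell^{1-k-s})^{-1}=\sum_{n\geq1}A(n)n^{-s}.
\]
Deligne's bound gives $|A(n)|\leq d_3(n)$, where $d_3$ is the ternary divisor function.

\begin{lem}\label{lem:truncate}
For $\chi\in\cX_p$ and $Y=p^6$,
\[
L^\flat(f,\chi,k)=\sum_{n\geq1}\frac{A(n)\chi(n)}n\,e^{-n/Y}+O(p^{-1}).
\]
\end{lem}

\begin{proof}
By Mellin inversion, the sum on the right equals
\[
\frac1{2\pi i}\int_{\operatorname{Re}s=1}L^\flat(f,\chi,k+s)\,Y^s\,\Gamma(s)\,ds.
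\]
Move the contour to $\operatorname{Re}s=-1/2$. The only pole crossed is at $s=0$, with residue $L^\flat(f,\chi,k)$. The new contour lies on the central line of an $L$-function of degree $3$ and conductor $Cp^6$, and the omitted Euler polynomials are $O(1)$ there. So Theorem~\ref{thm:complex}(1) and the Phragm\'en--Lindel\"of principle give the convexity bound
\[
L^\flat(f,\chi,k-\tfrac12+it)\ll\big(p^6(1+|t|)^3\big)^{1/3}=p^2(1+|t|).
\]
(Any exponent above $1/4$ would do in place of $1/3$.) The remaining integral is therefore $O(p^2Y^{-1/2})=O(p^{-1})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
Insert Lemma~\ref{lem:truncate} in the definition of $t_f(a)$. There are $p-1$ characters and $|\tau(\overline\chi)|=p$, so
\[
t_f(a)=\frac{p^{2k-2}}{\pi^{k+1}\langle f,f\rangle}
\bigg(\sum_{p\nmid n}\frac{A(n)}n\,e^{-n/Y}\sum_{\chi\in\cX_p}\tau(\overline\chi)^2\chi(na^{-1})+O(p^2)\bigg).
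\]
The inner sum is $O(p^{2+11/12})$ by Lemma~\ref{lem:rootnumbers}. Since
\[
\sum_{n\geq1}\frac{d_3(n)}n\,e^{-n/Y}\ll(\log Y)^3\ll(\log p)^3,
\]
the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:actual}}

Take $D$ from Proposition~\ref{prop:denominator}. Then condition (a) holds for every admissible $p$.

Apply Proposition~\ref{prop:size} to each of the finitely many conjugates $f^\sigma$. This gives a constant $c$, independent of $p$, $a$ and $\sigma$, such that
\[
|t_{f^\sigma}(a)|\leq c\,p^{2k+11/12}(\log p)^3.
\]
As $D$ does not depend on $p$, the right side is less than $p^{2k+1}/(2D)$ once $p$ is large. This is condition (b).

Lastly, let $\chi\in\cX_p$. Orthogonality of characters on $(1+p\Z)/p^2\Z$ gives
\[
\sum_{x\bmod p}\chi(1+px)\,t_f(1+px)=p\,B(f,\chi).
\]
The right side is nonzero by Theorem~\ref{thm:complex}(2), whereas the left side would vanish if $t_f$ were constant. So condition (c) holds as well. This proves Theorem~\ref{thm:actual}, and Theorem~\ref{thm:main} follows by Proposition~\ref{prop:sufficient}. \qed

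\end{document}
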